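\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[top=30mm,right=30mm,bottom=30mm,left=30mm]{geometry}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PO}{\mathrm{P}\Omega}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inndiag}{\operatorname{Inndiag}}
\newcommand{\Outdiag}{\operatorname{Outdiag}}
\newcommand{\jac}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Recognising classical groups by their prime graphs]{Almost all classical groups of large rank are almost recognisable by their prime graphs}
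\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The {\em prime graph} of a finite group $G$ has the primes dividing $|G|$ as its vertices, two of them being joined when their product is an element order of $G$.
Lee and Popiel settled the last open cases of the problem of deciding which sporadic groups are determined by this graph.
We treat the classical groups of large rank.
For a proportion of prime powers $q$ that tends to $1$ as $n\to\infty$, we prove that the prime graph of each simple classical group of rank $n$ over $\F_q$ belongs to at most three finite groups.
We also find infinitely many groups that are determined by their {\em unlabelled} prime graphs: for odd $n>100$, the group $\mathrm{PSL}_n(2)$ has this property if and only if $2^n-1$ is not prime.
A second such family consists of non-simple groups, and answers a question of Chen, Maslova and Zinov'eva.
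\end{abstract}

\maketitle

\section{Introduction} \label{s:intro}

Let $G$ be a finite group and let $\pi(G)$ be the set of primes dividing its order.
The {\em prime graph}, or {\em Gruenberg--Kegel graph}, $\Gamma(G)$ has vertex set $\pi(G)$, with distinct primes $r$ and $s$ joined whenever $rs$ is an element order of $G$.
If exactly $k$ finite groups, up to isomorphism, have the labelled graph $\Gamma(G)$, then $G$ is called $k$-{\em recognisable} by its prime graph.
It is {\em recognisable} if $k=1$, {\em almost recognisable} if $k$ is finite, and {\em unrecognisable} otherwise.

Cameron and Maslova~\cite{CamMas} proved that almost recognisable groups are almost simple, and asked which almost simple groups occur.
The last three sporadic groups were dealt with by Lee and Popiel~\cite{LP1} (see also~\cite{LP2}), and many exceptional groups of Lie type by Maslova, Panshin and Staroletov~\cite{MPS}.
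For the much finer invariant consisting of all element orders, the recognition problem for simple groups has now been solved~\cite{GSV}.
By contrast, the results known to us on recognising classical groups by their prime graphs concern small dimensions or very small fields; see the survey in~\cite{CamMas} and the examples in Table~\ref{tabSummary}.
Our aim is to deal with a typical classical group.
We refer to $n$ as the {\em rank} of each of the simple groups $\LL_n(q)=\mathrm{PSL}_n(q)$, $\UU_n(q)=\mathrm{PSU}_n(q)$, $\PSp_{2n}(q)$, $\Omega_{2n+1}(q)$ and $\PO^\pm_{2n}(q)$, and we say that these are groups {\em over} $\F_q$.

\begin{theorem} \label{thm1}
There is a constant $c>0$ with the following property.
For each sufficiently large $n$, and all primes $p$ outside a set of upper relative density at most $\exp(-cn/\log n)$, every simple classical group of rank $n$ over $\F_p$ is $k$-recognisable by its prime graph for some $k\le3$.
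\end{theorem}

The primes have density $1$ among the prime powers, so this is a statement about almost all finite fields.
Cameron and Maslova also asked which groups $G$ are {\em recognisable by the isomorphism type} of $\Gamma(G)$, meaning that $\Gamma(H)\cong\Gamma(G)$ as abstract graphs forces $H\cong G$.
As far as we know, only finitely many examples have been found: eight sporadic groups~\cite{LP2} and ten exceptional groups~\cite{CamMas,CMZ}.
Chen, Maslova and Zinov'eva~\cite[Problems~1 and~2]{CMZ} ask whether there are other simple examples, and whether there is a non-simple one.

\begin{theorem} \label{thm2}
Let $n>100$ be odd.
\begin{itemize}
\item[(i)] If $2^n-1$ is not prime, then $\LL_n(2)$ is recognisable by the isomorphism type of its prime graph.
If $2^n-1$ is prime, then $\LL_n(2)$ is unrecognisable even by its labelled prime graph.
\item[(ii)] If $3$ divides $n$, then the almost simple group $\UU_n(2).2$ is recognisable by the isomorphism type of its prime graph.
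\end{itemize}
\end{theorem}

Both theorems rest on a structure theorem, from which groups like those in the Mersenne case of Theorem~\ref{thm2}(i) must be excluded.
For an integer $z$, let $R_e(z)$ be the set of primes modulo which $z$ has multiplicative order $e$.
Call a simple classical group $L$ of rank $n$ over $\F_q$ {\em special} if one of the following holds for some $w\in\{n-1,n\}$:
\begin{itemize}
\item $L$ is linear or unitary, $w$ is prime, and $|R_w(q)|=1$ or $|R_w(-q)|=1$ respectively;
\item $L$ is symplectic or orthogonal, $w$ is a prime, twice a prime or a power of $2$, and either $|R_{2w}(q)|=1$, or $w$ is odd and $|R_w(q)|=1$.
\end{itemize}
In particular, the ranks in which special groups can occur form a set of density $0$.

\begin{theorem} \label{thm3}
Let $L$ be a non-special simple classical group of rank $n\ge100$, and let $G$ be a finite group with $\Gamma(G)\cong\Gamma(L)$ as abstract graphs.
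Then, for some prime $v$, the group $G/O_v(G)$ is almost simple, and its socle $S$ is a classical group of rank $n$ in characteristic $v$.
Moreover, $L$ and $S$ both belong to one of the families $\{\LL_n,\UU_n\}$, $\{\PSp_{2n},\Omega_{2n+1}\}$ and $\{\PO_{2n}^+,\PO_{2n}^-\}$, and in the last case their signs agree if $n$ is even.
\end{theorem}

With the labels restored, one wants to show that $v$ is the characteristic of $L$.
Even for simple $G$ this is a difficult arithmetical question; see Zinov'eva~\cite{Zin}, who obtained closely related restrictions on $S$ in that case.
We do not settle it for every pair $(n,q)$, but the next theorem covers most pairs.
Let $L\mapsto L^\vee$ interchange $\PSp_{2n}(q)$ and $\Omega_{2n+1}(q)$ and fix the other simple classical groups; it is known that $\Gamma(L^\vee)=\Gamma(L)$~\cite{VV1}.

\begin{theorem} \label{thm4}
Let $L$ be a non-special simple classical group of rank $n\ge100$ over $\F_q$, where $q=p^a$ with $p$ prime.
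Assume one of the following.
\begin{itemize}
\item[(C1)] The rank $n$ is sufficiently large in terms of $q$.
\item[(C2)] $L$ is $\PSp_{2n}(q)$ or $\Omega_{2n+1}(q)$, and $n\equiv1\pmod4$.
\item[(C3)] $p>17$, and for each $d\in\{1,2,3,4\}$ there is a prime $\ell\equiv1\pmod{96}$ such that $0.54n\le d\ell\le0.62n$ and $q$ is a non-square modulo $\ell$.
\end{itemize}
Then the following statements hold.
\begin{itemize}
\item[(i)] If $\Gamma(G)=\Gamma(L)$, then $G/O_p(G)$ is almost simple with socle $L$ or $L^\vee$.
\item[(ii)] If $q$ is an odd prime, then $L$ is $k$-recognisable with $k\le3$, and $k=2$ if $L$ is $\PSp_{2n}(q)$ or $\Omega_{2n+1}(q)$.
\item[(iii)] If $L$ is $\PSp_{2n}(q)$ or $\Omega_{2n+1}(q)$, then $L$ is almost recognisable if and only if $p$ is odd and $\gcd(a,n)=1$.
\end{itemize}
\end{theorem}

As in~\cite{LP1}, the central task is to rule out modules on which certain elements of prime order act fixed-point freely.
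We have no modular character tables to consult, and instead use the distribution of ordinary characters into blocks (Section~\ref{s:fixed}).

\begin{table}[!ht]
\small
\begin{tabular}{lll}
\toprule
$G$ & Recognisable? & Reference \\
\midrule
$\LL_{16}(2)$ & Yes & See~\cite{CamMas} \\
$\PSp_{2n}(3)$, $\Omega_{2n+1}(3)$, $n>5$ odd & $2$-recognisable & See~\cite{CamMas} \\
$\PO^-_{2n}(3)$, $n\ge5$ odd; $\PO^+_{2n}(3)$, $n\ge6$ even & Yes & See~\cite{CamMas} \\
Classical of large rank, almost all fields & $k$-recognisable, $k\le3$ & Theorem~\ref{thm1} \\
$\LL_n(2)$, $n>100$ odd, $2^n-1$ composite & Yes, without labels & Theorem~\ref{thm2} \\
$\LL_n(2)$, $n>100$, $2^n-1$ prime & Unrecognisable & Theorem~\ref{thm2} \\
$\UU_n(2).2$, $n>100$, $n\equiv3\pmod 6$ & Yes, without labels & Theorem~\ref{thm2} \\
\bottomrule
\end{tabular}
\caption{Recognisability of some classical groups by their prime graphs.}
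\label{tabSummary}
\end{table}

\section{Proof of Theorem~\ref{thm3} --- The graph of a classical group} \label{s:graph}

In this section and the next, $X$ is a simple classical group of rank $m\ge64$ over $\F_u$, where $u=v^b$ with $v$ prime.
We say that $X$ has type A if it is linear or unitary, type C if it is $\PSp_{2m}(u)$ or $\Omega_{2m+1}(u)$, and type D, or $\text{D}^\varepsilon$, if it is $\PO^\varepsilon_{2m}(u)$.
Put $z=-u$ if $X$ is unitary and $z=u$ otherwise, and write $R_e=R_e(z)$.
By Zsigmondy's theorem, $R_e\ne\varnothing$ for $e\ge3$ unless $(z,e)$ is $(2,6)$ or $(-2,3)$.

The {\em weight} $w(e)$ of $e$ is $e$ if $X$ has type A or $e$ is odd, and is $e/2$ otherwise.
The {\em sign} of $e$ is $+$ for odd $e$ and $-$ for even $e$.
Recall that $\pi(X)$ consists of $v$ and the sets $R_e$ with $w(e)\le m$, except that in type $\text{D}^\varepsilon$ the sign of $e$ must be $\varepsilon$ if $w(e)=m$.
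We call these sets {\em classes}.
The class $R_e$ and its members are given weight $w(e)$, and $v$ is given weight $0$.
A prime or class is {\em large} if its weight exceeds $m/2$, and {\em small} otherwise.
Note that $2$ and the prime divisors of $|\Outdiag(X)|$ have weight at most $1$, that every prime up to $m$ divides $|X|$, and that at most three classes have weight at least $m-1$.

A {\em non-neighbour} of a vertex is a different vertex not adjacent to it, and two vertices are {\em twins} if their closed neighbourhoods coincide.
We use the adjacency criteria of Vasil'ev and Vdovin (\cite[Sections~2--4]{VV1}, as corrected in \cite[Section~2]{VV2}) in the following form.

\begin{lemma} \label{l:adj}
The graph $\Gamma(X)$ has the following properties.
\begin{itemize}
\item[(i)] The small primes form a clique.
Two large primes are adjacent if and only if they lie in the same class, and then they are twins.
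\item[(ii)] A small prime in $R_e$ with $w(e)\ge2$ is adjacent to a large prime in $R_f$ if and only if one of the following holds: $w(e)+w(f)<m$; or $w(e)+w(f)=m$ and, in type $\textnormal{D}^\varepsilon$, the signs of $e$ and $f$ have product $\varepsilon$; or $f/e$ is an integer, required to be odd in types \textnormal{C} and \textnormal{D}.
\item[(iii)] All non-neighbours of a prime of weight at most $1$ have weight at least $m-1$.
The non-neighbours of $v$ are the primes of weight $m$ in type \textnormal{C}, and those of weight at least $m-1$ otherwise.
In type \textnormal{C} with $m$ odd, the non-neighbours of a prime of weight $1$ form a single class.
\item[(iv)] Every vertex has a non-neighbour of weight at least $m-1$.
\end{itemize}
\end{lemma}

For a vertex $x$ of a graph, let $t(x)$ be the largest size of a coclique containing $x$; we write $t(x,H)$ when the graph is $\Gamma(H)$.
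Let $t(H)$ be the largest size of any coclique in $\Gamma(H)$.
The idea of estimating the weight of $x$ from $t(x)$ goes back at least to Vasil'ev~\cite{Vas15}.

\begin{lemma} \label{l:t}
Let $\tau=t(X)$, and let $r\in\pi(X)$ have weight $w$.
\begin{itemize}
\item[(i)] If $w\le1$ then $t(r)\le4$, and if $w\ge m/2$ then $t(r)=\tau$.
\item[(ii)] If $2\le w<m/2$, then $t(r)=w$ in type \textnormal{A}, and $w\le\lfloor3w/2\rfloor-1\le t(r)\le3w/2+2$ in types \textnormal{C} and \textnormal{D}.
\item[(iii)] Table~\ref{tabT} gives $\tau$, and gives $t(r)$ when $m/3<w<m/2$.
\end{itemize}
\end{lemma}

\begin{table}[!t]
\small
\begin{tabular}{llll}
\toprule
Type & $\tau$ & $t(r)$ for $m/3<w<m/2$ & $(c_0,c_1,c_2)$ \\
\midrule
A & $\lceil m/2\rceil$ & $w$ & $(1,1,1)$ \\
C, $m$ even & $\lfloor3m/4\rfloor+1$ & $\lfloor3w/2\rfloor+1$ & $(0,1,1)$ \\
C, $m$ odd & $\lfloor(3m+5)/4\rfloor$ & $\lceil3w/2\rceil+1$ & $(1,1,0)$ \\
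$\text{D}^+$, $m$ even & $\lfloor3m/4\rfloor$ & $\lceil3w/2\rceil$ & $(1,0,2)$ \\
$\text{D}^-$, $m$ even & $\lfloor3m/4\rfloor+1$ & $\lfloor3w/2\rfloor+2$ & $(2,0,1)$ \\
$\text{D}^\pm$, $m$ odd & $\lfloor(3m+3)/4\rfloor$ & $3w/2+1$ ($w$ even) & $(1,1,1)$ \\
&& $(3w+1)/2$, $(3w+3)/2$ ($w$ odd) & \\
\bottomrule
\end{tabular}
\caption{Cocliques in $\Gamma(X)$. In the last line, each value is taken by one of the two classes of weight $w$. The numbers $c_i$ are defined in the proof of Lemma~\ref{l:core}.}
\label{tabT}
\end{table}

\begin{proof}
A coclique contains at most one small prime and at most one prime from each large class.
Hence every large prime lies in a coclique of size $\tau$, and for small $r$ the number $t(r)-1$ counts the large classes not adjacent to $r$.
This deals with $w\le1$.
Now let $r\in R_e$ with $2\le w\le m/2$.
In type A, we are counting the integers in $(m-w,m]$ not divisible by $w$, so $t(r)=w$.

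In types C and D, each odd weight below $m$ carries two classes, of opposite signs, and each even weight below $m$ carries one, of sign $-$.
In type C, the number of classes with weight in $(m-w,m]$ is therefore $\lfloor3w/2\rfloor$ for $m$ even and $\lceil3w/2\rceil$ for $m$ odd.
In type D it is one less, except for $\text{D}^-$ with $m$ even, where it is the same.
At most one of these classes is adjacent to $r$, and none is if $w>m/3$.
The only other large class that can fail to be adjacent to $r$ occurs in type $\text{D}^\varepsilon$ with $w<m/2$: it is the class of weight $m-w$, if there is one, whose sign differs from $\varepsilon$ times the sign of $e$.
This gives (ii) and the third column of the table.
The value of $\tau$ (see also~\cite{VV2}) is the number of large classes, plus $1$ if some small prime is adjacent to none of them.
The latter happens in types C and D for $w=m/2$, in type D with $m\equiv3\pmod4$ for one class of weight $(m-1)/2$, and in no other case.
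\end{proof}

Define the {\em core} of a graph to be the subgraph induced on the vertices $x$ with $t(x)\ge9$.
For such a vertex, $t(x)$ can be computed inside the core.

\begin{lemma} \label{l:core}
The isomorphism type of the core of $\Gamma(X)$ determines $m$ and the row of Table~\ref{tabT} to which $X$ belongs.
The core contains an induced path on four vertices.
\end{lemma}

\begin{proof}
The core determines $\tau$.
Let $J=\{\tau-3,\tau-2,\tau-1\}$.
By Lemma~\ref{l:t}, every vertex $x$ with $t(x)\in J$ has weight in $(m/3,m/2)$, and the expressions in the third column of Table~\ref{tabT} take values in $J$ only for $w$ in this interval.
For such $x$, let $M(x)$ be the set of neighbours $y$ of $x$ with $t(y)=\tau$.
If $j\in J$ is congruent to $i$ modulo $3$, let $c_i$ be the number of distinct sets $M(x)$ with $t(x)=j$.
By Lemma~\ref{l:adj}(ii), the two classes of a given odd weight give the same set $M(x)$ in type C, and different sets in type D.
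This yields the last column of the table, which distinguishes all rows except the first and last.

In the last row, the sets $M(x)$ with $t(x)\in J$ form a chain under inclusion, by Lemma~\ref{l:adj}(ii).
In type A they do not: $R_{\tau-1}$ is adjacent to $R_{2\tau-2}$ but not to $R_{2\tau-4}$, and the reverse holds for $R_{\tau-2}$.
So the row is determined.
Outside type A, the row and $\tau$ determine $m$.
In type A, we have $m=2\tau$ if and only if there are adjacent vertices $x,y$ with $t(x)=t(y)=\tau$ that are not twins in the core.
Indeed, for even $m$ take $x\in R_{m/2}$ and $y\in R_m$, which are distinguished by $R_{\tau-1}$; for odd $m$, both $x$ and $y$ would be large.

Finally, let $\kappa=2$ in type A and $\kappa=3$ otherwise, and choose $e$ and $e'$ of weights $\lfloor m/\kappa\rfloor-2$ and $\lfloor m/\kappa\rfloor-1$.
Primes from $R_{\kappa e}$, $R_e$, $R_{e'}$ and $R_{\kappa e'}$, in this order, form an induced path in the core.
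\end{proof}

\section{Proof of Theorem~\ref{thm3} --- Fixed points} \label{s:fixed}

Let $\widehat X$ be the finite group of simply connected type covering $X$; it is the universal perfect central extension of $X$.
We use two known results.
\begin{itemize}
\item[(HH)] Let $P\rtimes\langle h\rangle$ act faithfully on a vector space in characteristic coprime to its order, where $P$ is a $k$-group for a prime $k$, and $h$ has odd prime order $s\ne k$.
If $h$ is fixed-point free, then $[P,h]=1$, unless $k=2$, $s$ is a Fermat prime and $P$ is non-abelian.
(See \cite{Shult} or \cite[(36.2)]{Asch}.)
\item[(TZ)] Let $V$ be a non-trivial irreducible $\overline{\F}_\ell\widehat X$-module with $\ell\ne v$, and let $h\in\widehat X$ have prime order $s\ne\ell$ of weight at least $2$.
Then $h$ has at least $s-1$ distinct eigenvalues on $V$, and it has $s$ unless the Sylow $s$-subgroups of $X$ are cyclic.
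(This is contained in Tiep and Zalesskii \cite[Theorem~1.2]{TZ}.)
\end{itemize}
Statement (TZ) leaves open whether the missing eigenvalue can be $1$, and the next proposition shows that this is rare.
Its first step is a standard argument with parabolic subgroups (cf.~\cite{DZ}).
Its second step uses Deligne--Lusztig characters together with the Brou\'e--Michel theorem, as does~\cite{TZ}.
Let $e_0$ be $m$ for $\LL_m(u)$, the odd one of $m$ and $m-1$ for $\UU_m(u)$, $2m$ in types C and $\text{D}^-$, and $2m-2$ in type $\text{D}^+$.

\begin{proposition} \label{p:fixed}
Let $V$ be a non-trivial irreducible $\overline{\F}_\ell\widehat X$-module with $\ell\ne v$.
Let $r\in\pi(X)\setminus\{\ell\}$ have weight at least $2$, and suppose that all elements of order $r$ act fixed-point freely on $V$.
Then $r\in R_{e_0}$, and every neighbour $s\ne\ell$ of $r$ in $\Gamma(X)$ has weight at most $1$.
\end{proposition}

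\begin{proof}
First suppose that $r\in R_e$ with $e\ne e_0$.
The orders of the Levi subgroups show that some element $h$ of order $r$ lies in a proper parabolic subgroup.
It acts non-trivially on the unipotent radical $P$ \cite[Corollary~3.1.4]{GLS}, and $P\langle h\rangle$ is faithful on $V$.
By (HH), $v=2$ and $r$ is a Fermat prime, so $e$ is even.
But then we can arrange for $P$ to be abelian, contradicting (HH).
If $X$ is not unitary, take the stabiliser of a $1$-space, singular in type D.
If $X$ is unitary, take the stabiliser of a maximal totally isotropic subspace in the subgroup $\mathrm{SU}_{2\lfloor m/2\rfloor}(u)$.
Hence $r\in R_{e_0}$.

An element $g\in\widehat X$ of order $r$ is therefore regular semisimple.
Its centraliser is a maximal torus $T$, of order $|z^m-1|/|z-1|$ or $u^{m-1}+1$ in type A, $u^m+1$ in types C and $\text{D}^-$, and $(u^{m-1}+1)(u+1)$ in type $\text{D}^+$.
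Suppose that $s\ne\ell$ is a neighbour of $r$ of weight at least $2$.
Then $s$ divides $|T|$, but not $|Z(\widehat X)|$, nor $u+1$ in type $\text{D}^+$.
The Sylow subgroups $T_r$ and $T_s$ of $T$ are thus cyclic and faithful on $V$.
Put $A=T_r\times T_s$.

The Brauer character $\varphi$ of $V$ is an integer combination of the restrictions to $\ell$-regular elements of the ordinary irreducible characters $\chi$ in its block.
By~\cite{BM}, there is a semisimple $\ell'$-element $\sigma$ of the dual group $X^*$ such that each such $\chi$ lies in the Lusztig series of an element whose $\ell'$-part is $\sigma$.
Every $x\in A\setminus T_s$ has $g$ as a power, so is regular, and \cite[(7.6.2)]{DL} gives
\[
\chi(x)=\sum_{\theta\in\operatorname{Irr}(T)}\langle\chi,R_T^\theta\rangle\,\theta(x),
\]
where $R_T^\theta$ is the Deligne--Lusztig character.
Identify $\operatorname{Irr}(T)$ with the dual torus $T^*\le X^*$, and so $\operatorname{Irr}(T_s)$ with its Sylow subgroup $T^*_s$.
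Let $\Theta$ be the set of elements of $T_s^*$ that are conjugate in $X^*$ to the $s$-part of $\sigma$.
Every $\theta$ that contributes to the sum restricts to an element of $\Theta$ on $T_s$.
Consequently
\[
\varphi|_A=\psi+\delta,
\]
where $\psi$ is a combination of characters $\lambda\times\mu$ of $A$ with $\mu\in\Theta$, and $\delta$ vanishes outside $T_s$.
If $\mu\in\operatorname{Irr}(T_s)\setminus\Theta$, then the multiplicity of $\lambda\times\mu$ in $\varphi|_A$ is $\langle\delta,\lambda\times\mu\rangle$, which does not depend on $\lambda\in\operatorname{Irr}(T_r)$.
It is zero for trivial $\lambda$, because $g$ is fixed-point free.
Hence all constituents of $\varphi|_{T_s}$ lie in $\Theta$.

The members of $\Theta$ have equal orders, and $T_s$ is cyclic and faithful on $V$, so all of these constituents are faithful.
Thus an element $h\in T_s$ of order $s$ is fixed-point free on $V$.
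If $s\notin R_{e_0}$, then by Lemma~\ref{l:adj} its weight is at most $m/2$ in type A and at most $m/3$ otherwise.
The Sylow $s$-subgroups of $X$ are then non-cyclic, contradicting (TZ).
So $s\in R_{e_0}$.
Comparing eigenvalues on the natural module for $X^*$ shows that the conjugates of $\mu\in T_s^*$ inside $T_s^*$ are among the powers $\mu^{z^i}$.
Therefore $|\Theta|\le e_0$, and $h$ has at most $e_0$ eigenvalues on $V$.
Since $s\equiv1\pmod{e_0}$, (TZ) forces $s=e_0+1$.
All subgroups of order $s$ are conjugate to $\langle h\rangle$, so we may repeat the argument with $r$ and $s$ interchanged.
This gives $r=e_0+1=s$, a contradiction.
\end{proof}

A similar idea applies to the alternating groups.

\begin{lemma} \label{l:alt}
Let $\ell$ and $s$ be distinct odd primes.
If the $s$-cycles act fixed-point freely on some non-zero $\overline{\F}_\ell\mathrm{A}_{s+2}$-module, then $s\equiv\pm1$ or $\pm2\pmod\ell$.
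\end{lemma}

\begin{proof}
We may assume that $\ell\ge5$.
Induce the module to $\mathrm{S}_{s+2}$ and take a composition factor $W$, with Brauer character $\varphi$.
Let $g$ be an $s$-cycle and $h$ the transposition disjoint from it.
Since $g$ is fixed-point free on $W$, the element $h$ is not a scalar, so for each $\eta=\pm1$ its $\eta$-eigenspace has dimension $d_\eta>0$.
All non-trivial powers of $g$ are conjugate under the centraliser of $h$, so the fixed space of $g$ on this eigenspace has dimension
\[
0=\frac1s\Bigl(d_\eta+(s-1)\,\frac{\varphi(g)+\eta\varphi(gh)}2\Bigr).
\]
Hence $\chi^\lambda(g)+\eta\chi^\lambda(gh)\ne0$ for some ordinary character $\chi^\lambda$ in the block of $W$.
By the Murnaghan--Nakayama rule, $\lambda$ is obtained by adding a rim $s$-hook to $(2)$ if $\eta=1$, and to $(1,1)$ if $\eta=-1$.
The contents of a rim hook are consecutive integers, and partitions in the same block have the same multiset of contents modulo $\ell$ (see~\cite{JK}).
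So in $\mathbb{Z}[x]/(x^\ell-1)$ we have
\[
1+x+x^i(1+x+\dots+x^{s-1})=1+x^{-1}+x^j(1+x+\dots+x^{s-1})
\]
for some $i$ and $j$.
Multiplying by $x-1$ gives $x^2+x^{-1}+x^j+x^{i+s}=1+x+x^i+x^{j+s}$.
As $-1,0,1,2$ are distinct modulo $\ell$, it follows that $i\in\{2,-1\}$ and $i+s\in\{0,1\}$ modulo $\ell$.
\end{proof}

\section{Proof of Theorem~\ref{thm3} --- The structure of $G$} \label{s:structure}

Let $L$ be as in Theorem~\ref{thm3} and put $\tau=t(L)\ge50$.
Let $\Delta=\Gamma(L)$.
For use in Section~\ref{s:two}, if $L=\UU_n(2)$ then we also allow $\Delta$ to be the graph obtained from $\Gamma(L)$ by joining $2$ to every prime in $R_{n-1}(-2)$.
This affects only cocliques of size at most $4$, so $\Delta$ has the same core as $\Gamma(L)$.
It also has the following properties.
\begin{itemize}
\item[($\Delta$1)] Every vertex has a non-neighbour $y$ such that $t(y)=\tau$ and $y$ has a neighbour $x$ with $t(x)\ge5$.
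\item[($\Delta$2)] If two disjoint edges form an induced subgraph, then one of them joins twins.
\end{itemize}
Property ($\Delta$2) holds because an edge joining non-twins has a small end.
For ($\Delta$1), take $y\in R_f$ of weight $w\ge n-1$, using Lemma~\ref{l:adj}(iii) and~(iv).
If $R_f$ contains another prime, let that be $x$.
Otherwise we use the assumption that $L$ is not special.
Let $k$ be the least prime factor of $w$ in type A, and the least odd prime factor in types C and D.
Then $w/k>9$ in the first case and $w/k\ge4$ in the second, and we take $x\in R_{f/k}$.

Theorem~\ref{thm3} follows from Lemma~\ref{l:core} and the next proposition.

\begin{proposition} \label{p:main}
Suppose that $\Gamma(G)\cong\Delta$, and let $K$ be the soluble radical of $G$.
Then $\overline G=G/K$ is almost simple, and its socle $S$ is classical of rank at least $64$.
Moreover:
\begin{itemize}
\item[(i)] $K$ is a $v$-group, where $v$ is the characteristic of $S$;
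\item[(ii)] $\pi(G)=\pi(S)$, and $\Gamma(G)$ and $\Gamma(S)$ have the same core;
\item[(iii)] $t(x,G)\le t(x,S)$ for all $x$, with equality if $x$ has weight at least $2$ in $S$;
\item[(iv)] $\overline G\cap\Inndiag(S)=S$.
\end{itemize}
\end{proposition}

The proof occupies the rest of this section.
Prime graphs of soluble groups have no coclique of size $3$~\cite{Lucido}, so $|G|$ is even, and $2$ has a non-neighbour by ($\Delta$1).
As $t(G)>3$, Vasil'ev's theorem (\cite{Vas05}, \cite[Theorem~1]{VG}) shows that $\overline G$ is almost simple, with socle $S$ say, and gives the following statement, in which a prime is called {\em bad} if it divides $|G|/|S|$ and {\em good} otherwise.
\begin{itemize}
\item[(V)] A coclique of size at least $3$ in $\Gamma(G)$ contains at most one bad prime, and every non-neighbour of $2$ is good.
\end{itemize}
Note that $\Gamma(S)$ is a subgraph of $\Gamma(G)$, and that the two graphs agree on the good primes.
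Thus $t(S)\ge49$, and the tables in~\cite{VV2} show that $S$ is alternating, or classical of rank at least $64$.
Adjacency and $t(x)$ refer to $\Gamma(G)$ unless stated otherwise.

\begin{lemma} \label{l:chief}
Suppose that $\ell\in\pi(K)$ has a non-neighbour $s\in\pi(S)\setminus\pi(K)$.
Then some quasisimple group $E$, with $E/Z(E)\cong S$ and $|Z(E)|$ odd, has a non-trivial irreducible $\overline{\F}_\ell E$-module on which all elements of order $s$ act fixed-point freely.
\end{lemma}

\begin{proof}
By (V), $s$ is odd.
Let $V$ be a chief factor of $G$ inside $K$ that is an $\ell$-group.
Then $s$ does not divide $|C_G(V)|$, so $C_G(V)\le K$.
Put $H=G/C_G(V)$, so that $O_\ell(H)=1$ and every $g\in H$ of order $s$ is fixed-point free on $V$.

Suppose that $H$ has a minimal normal subgroup $A$ that is a $2$-group.
Since $2$ has a non-neighbour in $\pi(S)$, the normal subgroup $C_H(A)$ is soluble.
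It therefore does not contain $g$, contradicting (HH).
Hence the Fitting subgroup $F(H)$ has odd order, and (HH) shows that $g$ centralises it.
As $g\notin F(H)$, the generalised Fitting subgroup of $H$ is larger than $F(H)$.
So $H$ has a normal quasisimple subgroup $E$, necessarily a cover of $S$, with $Z(E)\le F(H)$.
Take a composition factor of $V\otimes\overline{\F}_\ell$ as an $E$-module.
\end{proof}

We first rule out $S=\mathrm{A}_m$.
Here distinct odd primes $r,s\le m$ are adjacent in $\Gamma(S)$ if and only if $r+s\le m$.
The non-neighbours of $2$ lie in $[m-3,m]$, so $t(2)\le3$.
If $\ell\in\pi(K)$ is odd and $s$ is a good non-neighbour of $\ell$, then $m-\ell<s\le m$.
The group $E$ in Lemma~\ref{l:chief} is $\mathrm{A}_m$, so Lemma~\ref{l:alt} shows that $s\ge m-1$ or $s\equiv\pm1,\pm2\pmod\ell$.
There are at most six such $s$, so $t(\ell)\le7$ by (V).
Hence the core of $\Gamma(G)$ consists of good odd primes.
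By Lemma~\ref{l:core} it contains an induced path $r_1,r_2,r_3,r_4$.
But then $r_1+r_2$ and $r_3+r_4$ are at most $m$, while $r_1+r_3$ and $r_2+r_4$ exceed $m$, which is absurd.

So $S$ is classical, and we use the notation of Sections~\ref{s:graph} and~\ref{s:fixed} with $X=S$.
The following is immediate from ($\Delta$2) and Lemma~\ref{l:adj}(i).
\begin{itemize}
\item[($*$)] For each vertex $y$, at most one large class contains both a good neighbour and a good non-neighbour of $y$.
\end{itemize}
We also need some facts about field automorphisms.
Write $S(u')$ for the simple group of the same Lie type as $S$ over $\F_{u'}$.
Let $x$ be an odd prime that divides $|\overline G:S|$ but not $|\Outdiag(S)|$.
Then $x$ divides $b$, and $\overline G\setminus S$ contains elements of order $x$.
Each of them is $\Aut(S)$-conjugate to a field automorphism, and the order of its centraliser in $S$ has the same prime divisors as $|S(u^{1/x})|$; see \cite[Theorem~2.5.12, Proposition~4.9.1]{GLS}.

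Given a large class $R_f$, let $\tilde f\in\{f/2,f,2f\}$ be the order of $u$ modulo its members.
If $b'$ divides $b$ and $b/b'$ is coprime to $2f$, then Zsigmondy's theorem provides a prime $r(f,b')$ modulo which $v$ has order $b'\tilde f$.
Both $v^{b'}$ and $u$ have order $\tilde f$ modulo this prime.
Modulo $r(f,b)$, the order of $u^{1/x}$ is $x\tilde f$.
Therefore
\begin{equation} \label{e:r}
r(f,b')\in R_f\cap\pi(S(v^{b'})),\qquad r(f,b')>b',\qquad r(f,b)\notin\pi(S(u^{1/x}))
\end{equation}
for all odd primes $x$ dividing $b$.

We now prove (i).
Let $\ell\in\pi(K)\setminus\{v\}$.
By Lemma~\ref{l:chief} and Proposition~\ref{p:fixed}, each good non-neighbour of $\ell$ has weight at most $1$ or lies in $R_{e_0}$.
These two sets are cliques, so $t(\ell)\le3$ by (V).
If $v\in\pi(K)$, then $t(v)\le4$ by (V) and Lemma~\ref{l:t}(i).
Thus
\begin{equation} \label{e:K}
t(\ell)\le4\quad\text{for all }\ell\in\pi(K).
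\end{equation}
Given $\ell\in\pi(K)\setminus\{v\}$, choose a non-neighbour $y$ of $\ell$ and a neighbour $x$ of $y$ as in ($\Delta$1).
By \eqref{e:K}, neither $x$ nor $y$ divides $|K|$.
We claim that $y\notin\pi(S)$.

Suppose otherwise.
Then $t(y,S)\ge\tau-1$ by (V), so $y$ has weight at least $2$.
By Lemma~\ref{l:chief} and Proposition~\ref{p:fixed}, $y\in R_{e_0}$ and every neighbour of $y$ in $\Gamma(S)$ has weight at most $1$.
(The prime $\ell$ is not such a neighbour.)
In particular, $R_{e_0}=\{y\}$, so $y=r(e_0,b)$, and $y$ is good.
If $x$ were a prime of $\pi(S)$ of weight at most $1$, then a coclique containing $x$ would contain, besides $x$, at most one prime outside $\pi(S)$ and at most one prime from each class of weight at least $m-1$ other than $\{y\}$.
This would give $t(x)\le4$.
So $x$ is odd, does not divide $|\Outdiag(S)|$, and is not adjacent to $y$ in $\Gamma(S)$.
An element of order $xy$ in $\overline G$ therefore has its $y$-part in $S$ and its $x$-part outside $S$.
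Hence $y$ divides $|S(u^{1/x})|$, contradicting \eqref{e:r}.

We have shown that every $\ell\in\pi(K)\setminus\{v\}$ has a non-neighbour $y$ with $t(y)=\tau$ in the set $Y=\pi(G)\setminus(\pi(S)\cup\pi(K))$.
Suppose that such $\ell$ and $y$ exist.
The members of $Y$ exceed $m$ and divide $b$; let $b'$ be the largest divisor of $b$ coprime to all of them.
For any large class $R_f$, the prime $r(f,b')$ divides $|S(u^{1/y'})|$ for each $y'\in Y$, so it is adjacent to all of $Y$.
It therefore does not divide $|K|$.
It exceeds $b'$ and does not lie in $Y$, so it does not divide $b$ either, and hence it is good.
Thus every large class contains a good neighbour of $y$.
However, a coclique of size $\tau$ containing $y$ provides good non-neighbours of $y$ in at least $\tau-2$ large classes.
This contradicts ($*$), and (i) is proved.

Next we show that every bad prime lies in $\pi(S)$ and has weight at most $4$.
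A counterexample $x$ would satisfy $x\ge7$, and would divide $|\overline G:S|$ but not $|K||\Outdiag(S)|$.
Choose one class $R_f$ of each of the weights $m-1,\dots,m-4$.
At most one of these $f$ is divisible by $x$.
By Lemma~\ref{l:adj}, at most one of the four classes contains $x$ or a neighbour of $x$ in $\Gamma(S)$.
For each of the remaining classes, \eqref{e:r} shows that $r(f,b/x)$ is a good neighbour of $x$ and that $r(f,b)$ is a good non-neighbour of $x$.
At least two classes remain, contradicting ($*$).

Hence $\pi(G)=\pi(S)$, and every coclique of $\Gamma(G)$ is a coclique of $\Gamma(S)$.
Bad primes $x$ have $t(x,S)\le8$, so the two graphs have the same cocliques of size at least $9$, and (ii) follows.
This also gives the inequality in (iii), and equality for large $x$.
If $x$ is small of weight at least $2$, then $x$ and the primes $r(f,b)$, for the large classes $R_f$ not adjacent to $x$ in $\Gamma(S)$, form a coclique of $\Gamma(G)$, by \eqref{e:r}.
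This proves (iii).

It remains to prove (iv), for which we follow an idea from~\cite{GV}.
Suppose that a prime $x$ divides $|\overline G\cap\Inndiag(S):S|$, so that $x$ has weight $1$.
An element of $S$ whose order is a large prime $y$ lies in a maximal torus $D$ of $\Inndiag(S)$.
Since $DS=\Inndiag(S)$, the abelian group $D\cap\overline G$ has order divisible by $xy$.
So $x$ is adjacent to every other vertex, contradicting ($\Delta$1). \qed

\section{Proof of Theorem~\ref{thm2} --- $\LL_n(2)$ and $\UU_n(2).2$} \label{s:two}

Theorem~\ref{thm3} leaves only modules in the defining characteristic to consider.
The next lemma is of a familiar kind; see \cite{GT,Zav} for related results.

\begin{lemma} \label{l:def}
Let $X$ be a simple classical group of rank $n\ge100$ over a prime field $\F_p$, let $V$ be an irreducible $\overline{\F}_pX$-module, and let $g\in X$ have prime order $r\ne p$.
Then $g$ fixes a non-zero vector of $V$ in each of the following cases:
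\begin{itemize}
\item[(i)] $X$ has type \textnormal{C} and $p$ is odd;
\item[(ii)] $X$ has type \textnormal{D}, $p$ is odd and $r\in R_{2n-2}$;
\item[(iii)] $X$ has type \textnormal{A}, and either $n$ is odd and $r\in R_{n-1}$, or $\gcd(n,z-1)>1$ and $r\in R_n$.
\end{itemize}
\end{lemma}

\begin{proof}
By Steinberg's theorem, $V$ is the restriction of an irreducible module for the simply connected algebraic group, with $p$-restricted highest weight $\lambda$.
By Premet's theorem~\cite{Premet}, this module has the same set of weights as its analogue in characteristic $0$.
So its weights include the Weyl group orbit of the zero or minuscule weight $\omega$ that is congruent to $\lambda$ modulo the root lattice.
Recall that $Z(\widehat X)$ acts trivially.
In (i), this forces $\omega=0$.
In (ii), $\omega$ is $0$ or the highest weight of the natural module, on which an element of order $r$ has eigenvalue $1$.

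In (iii), $\omega$ is the highest weight of the $k$th exterior power of the natural module, where $0\le k<n$ and $\gcd(n,z-1)$ divides $k$.
Let $r\in R_e$.
The eigenvalues on the natural module of a preimage of $g$ of order $r$ are $\xi^{z^i}$ for $i\in\mathbb{Z}/e\mathbb{Z}$, where $\xi$ has order $r$, together with $1$ if $e=n-1$.
We need $k$ of them with product $1$.
For each prime $j$ dividing $e$, the cosets of the subgroup of order $j$ in $\mathbb{Z}/e\mathbb{Z}$ split the $\xi^{z^i}$ into sets of size $j$ with product $1$, because $r$ divides $(z^e-1)/(z^{e/j}-1)$.
If $e=n-1$, take $j=2$, and use the eigenvalue $1$ when $k$ is odd.
If $e=n$, take $j$ dividing $\gcd(n,z-1)$.
\end{proof}

We apply the lemma as follows.
If $K\ne1$ is a $p$-group in Proposition~\ref{p:main}, then $S$ acts on the elementary abelian group $\Omega_1(Z(K))$.
If an element of order $r$ fixes a non-zero vector in every irreducible $\overline{\F}_pS$-module, then $p$ and $r$ are adjacent in $\Gamma(G)$.

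First consider $L=\LL_n(2)$, with $n>100$ odd and $2^n-1$ not prime.
Since $2^n-1$ is never a proper power of a prime, $L$ is not special.
Suppose that $\Gamma(G)\cong\Gamma(L)$.
Then $S$ has type A and rank $n$.
By Lemma~\ref{l:t}, no vertex $x$ of $\Gamma(L)$ has $t(x)=6$, because $R_6(2)=\varnothing$.
Proposition~\ref{p:main}(iii) therefore shows that $R_6(z)=\varnothing$, where $z$ is the parameter of $S$.
Hence $z=2$ and $S\cong L$.
Now $\Gamma(G)$ contains $\Gamma(L)$ and is isomorphic to it, so $\Gamma(G)=\Gamma(L)$.
In particular, $2$ is not adjacent to the primes in $R_{n-1}$.
Lemma~\ref{l:def}(iii) gives $K=1$.
The group $\Aut(L)=L.2$ contains an involution centralising $\Sp_{n-1}(2)$, whose order is divisible by $2^{n-1}-1$, so $G\cong L$.

If instead $r=2^n-1$ is prime, then $r$ is the only non-neighbour of $3\in R_2$ in $\Gamma(L)$.
Let $W$ be the deleted permutation module over $\F_3$ for the action of $L$ on the $r$ non-zero vectors of $\F_2^n$.
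Elements of order $r$ act as $r$-cycles, so they are fixed-point free on $W$.
Hence $\Gamma(W^k\rtimes L)=\Gamma(L)$ for all $k\ge1$, which completes the proof of (i).

Now let $L=\UU_n(2)$, with $n>100$ and $n\equiv3\pmod6$.
Then $L$ is not special, and $\Out(L)\cong\mathrm{S}_3$, so there is a unique almost simple group $H=L.2$ up to isomorphism.
The involutions in $H\setminus L$ have centraliser $\Sp_{n-1}(2)$ in $L$ \cite[Proposition~4.9.2]{GLS}.
So $\Gamma(H)$ is the modified graph $\Delta$ of Section~\ref{s:structure}.
Suppose that $\Gamma(G)\cong\Gamma(H)$.
By Proposition~\ref{p:main} and Lemma~\ref{l:core}, $S$ has type A and rank $n$.
The only vertices $x$ of $\Gamma(H)$ with $t(x)\le4$ are $2$, $3$ and $5$.
If $z\ne-2$, then $\Gamma(G)$ has at least four such vertices: $v$, a prime dividing $z^2-1$, and primes from $R_3(z)$ and $R_4(z)$.
Hence $S\cong L$.
If $K\ne1$, then Lemma~\ref{l:def}(iii) makes $2$ adjacent to all of $R_{n-1}\cup R_n$, and so to every other vertex, contradicting ($\Delta$1).
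By Proposition~\ref{p:main}(iv), $G$ is therefore $L$ or $H$.
Since $\Gamma(L)$ has fewer edges than $\Gamma(H)$, we conclude that $G\cong H$. \qed

\section{Proof of Theorem~\ref{thm4} --- The characteristic} \label{s:char}

Let $L$ be as in Theorem~\ref{thm4}, and suppose that $\Gamma(G)=\Gamma(L)$.
Let $K$ and $S$ be as in Proposition~\ref{p:main}.
Then $S$ has rank $n$ and lies in the same row of Table~\ref{tabT} as $L$.
We keep the notation $u=v^b$ and $z$ for $S$, write $z_L=\pm q$ for the parameter of $L$, and write $w_S$ and $w_L$ for weights in the two groups.
We must show that $v=p$, so assume that $v\ne p$.
Since $t(p)\le4$, Lemma~\ref{l:t} and Proposition~\ref{p:main}(iii) give $1\le w_S(p)\le4$.

First assume (C1).
Each prime $x$ dividing $u(u^2-1)$ has $t(x)\le4$, so $w_L(x)\le4$ and $x$ divides $p(q^{24}-1)$.
By Zsigmondy's theorem, this confines $u$ to a finite set depending only on $q$.
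For each such $u$ we use Kummer theory, as in the solution of Erd\H{o}s' support problem~\cite{CS}.
Choose a prime $k\ge5$ not dividing $abpv$, and let $\zeta_j$ denote a primitive $j$th root of unity.
The field $\mathbb{Q}(\zeta_{k^3},p^{1/k},v^{1/k^2})$ has degree $k^4$ over $\mathbb{Q}(\zeta_{k^2})$.
So Chebotarev's theorem gives a prime $r\ne p,v$ such that $r-1$ has $k$-part $k^2$, and modulo which $p$ is not a $k$th power, while $v$ is a $k$th power but not a $k^2$th power.
The orders of $\pm q$ and $\pm u$ modulo $r$ then have $k$-parts $k^2$ and $k$ respectively.
By (C1) we may assume that $n>2r$.
Then $w_L(r)$ and $w_S(r)$ are distinct multiples of $k$, both less than $n/2$.
But $t(r,L)=t(r,S)$, so they differ by at most $2$ by Lemma~\ref{l:t}(ii), a contradiction.

Next assume (C2), so that $t(p)=3$.
If $w_S(p)=1$, then $t(p)\le2$ by Lemma~\ref{l:adj}(iii).
If $w_S(p)=2$, then $p\in R_4(z)$ is adjacent in $\Gamma(S)$ to none of $R_n(z)$, $R_{2n}(z)$ and $R_{2n-2}(z)$, because $(2n-2)/4$ is even; so $t(p)\ge4$.
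If $w_S(p)\ge3$, then $p$ is adjacent in $\Gamma(S)$ to at most one of the five classes of weight at least $n-2$, so $t(p)\ge5$.
Each case is impossible.

Finally, assume (C3).
We first claim that
\begin{equation} \label{e:w}
w_L(y)=w_S(y)\quad\text{whenever}\quad0.54n\le w_S(y)\le0.62n.
\end{equation}
Let $I$ be the set of integers in $[0.36n,0.48n]$.
By Lemma~\ref{l:t}, in either group a prime has weight $j\in I$ if and only if its $t$-value is given by the third column of Table~\ref{tabT} with $w=j$.
As the cores of $\Gamma(L)$ and $\Gamma(S)$ coincide, the set $P_j$ of primes of weight $j$ is the same for both groups.
Write $w_S(y)=n-k$, so that $k-2,\dots,k+2\in I$.
By Lemma~\ref{l:adj}(ii), for $j\in I$ the prime $y$ is adjacent to all of $P_j$ if $j<k$, and to none of $P_j$ if $j>k$.
Hence $y$ is large in $L$, of weight $n-k'$ say, and $k'\le k+1$.
If $k'\le k-2$, then adjacency to $P_{k-1}$ forces $n-k'$ to be a proper multiple of $k-1$.
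Then $k'<k-2$, so $k-2$ divides $n-k'$ as well, which is impossible as $(k-1)(k-2)>n$.
Thus $|k-k'|\le1$, and no $j\in I$ divides $n-k$ or $n-k'$.
In types A and C, each of $k$ and $k'$ is now the largest $j\in I$ with $y$ adjacent to $P_j$.
In type D, each of $k$ and $k'$ is odd if and only if some $P_j$ contains both a neighbour and a non-neighbour of $y$.
So $k=k'$, proving \eqref{e:w}.

Let $e$ be the order of $z$ modulo $p$, and put $d=w_S(p)$.
Note that $e\in\{1,2,3,4,6,8\}$, and that $u\ne2$ because $p>17$.
Choose $\ell$ for this $d$ as in (C3); in particular, $a$ is odd.
Put $f=e\ell$ and $N=\Phi_f(z)>0$, where $\Phi_f$ is the cyclotomic polynomial.
We compute the Jacobi symbol $\jac pN$ in two ways.

We have $z\equiv0$ or $\pm1\pmod4$, and $\Phi_f(0),\Phi_f(\pm1)\in\{1,\ell\}$, so $N\equiv1\pmod4$.
Modulo $p$, the integer $z$ is a simple root of $\Phi_e$, and $z^{\ell-1}\equiv1$.
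Differentiating $\Phi_e(x^\ell)=\Phi_e(x)\Phi_f(x)$ at $x=z$ therefore gives $N\equiv\ell\pmod p$.
By quadratic reciprocity,
\begin{equation} \label{e:jac}
\jac pN=\jac Np=\jac\ell p=\jac p\ell=-1.
\end{equation}

On the other hand, every prime divisor of $N$ lies in $R_f(z)$, except that $\ell$ divides $N$ if $z$ has order $e$ modulo $\ell$.
The exception would give $t(\ell)\le8$.
But $z_L$ is a non-square modulo $\ell$, so its order is divisible by $32$, whence $w_L(\ell)\ge16$ and $t(\ell)\ge16$.
So the prime divisors of $N$ all lie in $R_f(z)$.
This is a clique of primes of weight $d\ell$, and by \eqref{e:w} it is contained in a single class $R_{f'}(z_L)$ of $L$ of the same weight.

If $4\nmid f$, then $4\nmid f'$, so for a fixed sign $\eta$ the integer $\eta q$ has odd order modulo every prime divisor of $N$.
Hence $\jac pN=\jac{\eta q}N=1$.
If $4\mid f$, then $f'=f$, so $z$ and $z_L$ have the same order, and thus the same quadratic character, modulo every prime divisor of $N$.
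Hence $\jac pN=\jac{z_L}N=\jac zN=\jac uN$.
In this case $N\equiv1\pmod{u^2}$, and $u\ne2$, so $\jac uN=1$ by quadratic reciprocity.
Both cases contradict \eqref{e:jac}.

Therefore $v=p$.
By Zsigmondy's theorem, the two largest values of the order of $p$ modulo a prime in $\pi(L)\setminus\{p\}$ are $ah$ and $ah'$, where $(h,h')$ is as follows.
It is $(n,n-1)$ for $\LL_n(q)$, and $(2n',2n'-4)$ for $\UU_n(q)$, with $n'$ the odd one of $n$ and $n-1$.
It is $(2n,2n-2)$ in types C and $\text{D}^-$, and $(2n-2,2n-4)$ in type $\text{D}^+$.
The same applies to $S$, and $\pi(S)=\pi(L)$.
The ratio $h'/h$ distinguishes $\LL_n$ from $\UU_n$, and $\text{D}^+$ from $\text{D}^-$.
It follows that $a=b$ and that $S$ is $L$ or $L^\vee$, which proves Theorem~\ref{thm4}(i).

\section{Proof of Theorems~\ref{thm4} and~\ref{thm1} --- Counting the groups} \label{s:count}

We keep the notation of Section~\ref{s:char}.
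Suppose first that $q=p$ is odd.
In type A, either $n$ is odd or $\gcd(n,z-1)$ is even.
So in every type, Lemma~\ref{l:def} applies to some prime that is a non-neighbour of $p$ by Lemma~\ref{l:adj}(iii).
Hence $K=1$.
By Proposition~\ref{p:main}(iv), $G/S$ meets $\Outdiag(S)$ trivially.
In type C we have $\Out(S)=\Outdiag(S)$, so the groups with graph $\Gamma(L)$ are exactly $L$ and $L^\vee$.
Otherwise $S\cong L$, the subgroup $\Outdiag(S)$ has index $2$ in the dihedral group $\Out(S)$ (possibly of order $2$ or $4$), and the involutions outside it form at most two conjugacy classes.
There are thus at most three possibilities for $G$, and Theorem~\ref{thm4}(ii) follows.

Now let $L$ have type C, so that the non-neighbours of $p$ are the primes of weight $n$.
Suppose that $p$ is odd and $\gcd(a,n)=1$.
Put $f=n$ if $n$ is odd, and $f=2n$ if $n$ is even.
Then $\gcd(a,f)=1$, so a prime $r\in R_f(p)$ also lies in $R_f(q)$.
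Applying Lemma~\ref{l:def}(i) to an element of order $r$ in the subgroup $S(p)$ of $S$ shows that $K=1$.
Hence $L$ is almost recognisable.

For the converse we may take $L=\PSp_{2n}(q)$.
It suffices to find a non-zero $\F_qL$-module $W$ on which all elements whose order is a prime $r$ of weight $n$ are fixed-point free, for then $\Gamma(W^k\rtimes L)=\Gamma(L)$ for all $k\ge1$.
If $p=2$, take the natural module $V$.
Otherwise let $j$ be a prime dividing $\gcd(a,n)$, and take $W=V\otimes V^{(p)}$, where $V^{(p)}$ is the Frobenius twist.
Let $B$ be the subgroup of $\F_r^\times$ generated by $q$ and $-1$; it has order $2n$.
The eigenvalues on $W$ of an element of order $r$ have the form $\xi^{\alpha+p\beta}$, with $\xi$ of order $r$ and $\alpha,\beta\in B$.
A fixed vector would give $p\in B$, and so $q^{2n/j}\equiv1\pmod r$.
This is impossible, since the order of $q$ modulo $r$ is $2n$, or is $n$ with $n$ odd.
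The proof of Theorem~\ref{thm4} is complete.

It remains to deduce Theorem~\ref{thm1}.
By the prime number theorem for arithmetic progressions, there is a constant $c_1>0$ such that, for large $n$ and each $d\le4$, at least $c_1n/\log n$ primes $\ell\equiv1\pmod{96}$ satisfy $0.54n\le d\ell\le0.62n$.
By Dirichlet's theorem, the primes $p$ for which (C3) fails with $q=p$ have relative density at most $4\cdot2^{-c_1n/\log n}$.

Now fix $e\ge3$ and a sign $\eta$.
For each prime $r\equiv1\pmod e$, the primes $p$ with $r\in R_e(\eta p)$ have relative density $\phi(e)/(r-1)$, where $\phi$ is Euler's function.
Any finitely many of these conditions are independent, and the sum of their densities diverges.
So the primes $p$ with $|R_e(\eta p)|\le1$ have relative density $0$, and hence so do those for which some classical group of rank $n$ over $\F_p$ is special.
Theorem~\ref{thm4}(ii) applies to all remaining primes, and Theorem~\ref{thm1} follows. \qed

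\end{document}
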